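\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniform Discretization of Connection Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50}

\begin{abstract}
Over a closed Riemannian manifold of dimension at least two, every connection Laplacian of rank $r$ lies within $Ch^{c/r}$ of a discrete connection Laplacian of the same rank on any full triangulation of mesh $h$, and conversely. Distance is measured in the norm resolvent sense modulo gauge, and the constants depend neither on the bundle nor on the connection. We also determine all continuum limits of discrete connection Laplacians.
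\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold. Dodziuk \cite{D} obtained the eigenvalues of the Laplacian of $M$ as limits of eigenvalues of finite matrices built from Whitney forms, and the theory was completed for differential forms in \cite{DP}. Zahariev \cite{Z} proved the corresponding result for the connection Laplacian $\nabla^*\nabla$ on sections of a Hermitian bundle.

In the approximation theorems for $\nabla^*\nabla$ the error depends on the connection, and the mesh has to resolve its curvature. These theorems do not tell us whether the discrete operators on one triangulation model \emph{all} connection Laplacians. Nor do they tell us whether a discrete connection with large holonomy around small triangles can have a spectrum unlike that of any smooth connection. Parallel transport along edges is of no help here, since a connection can be trivial near the $1$-skeleton and have an arbitrarily large first eigenvalue.

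In this paper we answer both questions when $\dim M\geq2$. Theorem \ref{main} says that the set of connection Laplacians on a bundle of rank $r$ and the set of discrete connection Laplacians of rank $r$ on a triangulation of mesh $h$ are at Hausdorff distance at most $Ch^{c/r}$. In particular each operator of one kind has a partner of the other kind with
\[
\bigl|(1+\lambda_j)^{-1}-(1+\lambda_j^K)^{-1}\bigr|\leq Ch^{c/r}\qquad\text{for all }j .
\]
Nothing is assumed about curvature or holonomy, and no potential is added on either side. Theorem \ref{limits} identifies the limit as $h\to0$: it consists of all operators satisfying Kato's diamagnetic inequality.

As in \cite{Z}, the construction starts from a kind of classifying map \cite{NR}, but ours is given by the low eigensections. We apply the heat flow to the pointwise inner products of these sections and of their derivatives. This produces a connection with controlled derivatives and almost the same low spectrum, on a bundle of large rank. The main work is to return to rank $r$.

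The closest earlier results are the following. Mantuano \cite{M} compares smooth and discrete spectra up to constant factors for certain bundles of bounded curvature. Burago, Ivanov, Kurylev and Lu \cite{BIKL} give convergence rates in terms of a curvature bound; see also \cite{SW}. Christiansen and Halvorsen \cite{CH} treat magnetic fields of finite energy, with constants depending on the field. Without curvature bounds, Kasue \cite{K} proved that the energy forms of connections of fixed rank subconverge in the sense of Mosco, even when the base varies. The compactness in Theorem \ref{limits} is a version of his theorem, and the description of the limits is analogous to the relaxation of Dirichlet problems in \cite{DM}. The determinant argument in Lemma \ref{rank} is modelled on \cite{CM} and \cite{L}, and Lemma \ref{osc} uses a standard homogenization effect, cf.\ \cite{Bo}. We treat only degree zero, and our exponent $c$ is small and has not been optimized.

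\section{The twisted Whitney map}

Throughout, $M$ is closed and connected of dimension $n\geq2$, and $r\geq1$ is fixed. We write $\Delta\geq0$ for the Laplacian on functions, $P_t=e^{-t\Delta}$, and $p_t$ for the heat kernel. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm.

Fix a constant $C_0$. By a \emph{triangulation of mesh $h$} we mean a smooth triangulation $K$ in which barycentric coordinates identify each $n$-simplex with the regular Euclidean simplex of edge $h$, by a map whose first two derivatives, and the first derivative of whose inverse, are bounded by $C_0$. For suitable $C_0$ this covers the subdivisions with fullness bounded below used in \cite{DP} and \cite{Z}. Constants $C$ depend only on $M$, $r$ and $C_0$.

Let $\mu_v$ be the barycentric coordinate of the vertex $v$ and $\St v$ its star. Let $M_v$ be the set where $\mu_v$ exceeds the other coordinates; its volume $m_v$ is comparable to $h^n$. For a set $\Sigma$ of vertices put $|\Sigma|=\sum_{v\in\Sigma}m_v$. On $0$-cochains the Whitney map is $Wc=\sum\mu_vc_v$, and the de Rham map $R$ is evaluation at the vertices. On each simplex, $|dWc|$ is comparable to $h^{-1}\max|c_v-c_w|$, and $|d(f-WRf)|\leq Ch\|f\|_{C^2}$.

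We regard a $\C^r$-valued cochain as the function equal to $c_v$ on $M_v$. Cochains then lie in $\Hi=L^2(M;\C^r)$, and $\|c\|^2=\sum m_v|c_v|^2$.

\begin{definition}
A \emph{discrete connection} $U$ assigns matrices $U_{vw}=U_{wv}^{-1}\in U(r)$ to adjacent vertices; we put $U_{vv}=1$. The \emph{twisted Whitney map} at $v$ is $W_vc=\sum_w\mu_wU_{vw}c_w$, defined on $\St v$. The \emph{discrete connection Laplacian} is the operator on cochains associated to
\[
q_U(c)=\frac1{n+1}\sum_v\int_{\St v}|dW_vc|^2 .
\]
\end{definition}

This form is gauge invariant, is comparable to $h^{n-2}\sum_{v\sim w}|c_v-U_{vw}c_w|^2$, and for $U=1$ is Dodziuk's form $\|dWc\|^2$.

\section{Uniform convergence of spectra}

\subsection{The main theorems}

A \emph{form} will be a closed nonnegative quadratic form $q$, not necessarily densely defined. We write $\|u\|_q^2=\|u\|^2+q(u)$. The associated operator $H$ acts on the closure of the domain $D(q)$, and we extend $G_q=(1+H)^{-1}$ and $e^{-tH}$ by zero on its orthogonal complement. Thus
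\begin{equation}\label{var}
\la G_qf,f\ra=\sup_{u\in D(q)}\bigl(2\re\la f,u\ra-\|u\|_q^2\bigr).
\end{equation}
If $G_q$ is compact, $\nu_j(q)=(1+\lambda_j)^{-1}$ denotes its $j$-th largest eigenvalue, with $\nu_j=0$ for $j>\dim D(q)$. For forms on $\Hi$ define the pseudometric
\[
\dist(q,q')=\inf_g\|G_q-gG_{q'}g^{-1}\|,
\]
where $g:M\to U(r)$ is measurable. Then $|\nu_j(q)-\nu_j(q')|\leq\dist(q,q')$.

A Hermitian bundle $E$ of rank $r$ is measurably trivial. Hence a smooth unitary connection on $E$ gives a form $q_\nabla(u)=\|\nabla u\|^2$ on $\Hi$, well defined up to distance zero.

\begin{theorem}\label{main}
There are $c=c(n)>0$ and $C=C(M,r,C_0)$ such that the following holds for every Hermitian bundle $E$ of rank $r$ and every triangulation $K$ of mesh $h$.

(i) For every unitary connection $\nabla$ on $E$ there is a discrete connection $U$ on $K$ with $\dist(q_\nabla,q_U)\leq Ch^{c/r}$.

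(ii) For every discrete connection $U$ on $K$ there is a unitary connection $\nabla$ on $E$ satisfying the same inequality.
\end{theorem}

By Weyl's law and the dimension of the space of cochains, the bound cannot be better than a multiple of $h^2$. We do not know whether the exponent has to depend on $r$. It does not in (i) if $U$ may have rank $2r$; see the end of Section \ref{proofs}.

Call a form on $\Hi$ \emph{dominated} if $|e^{-tH}u|\leq P_t|u|$ a.e.\ for all $u$ and $t>0$. Every $q_\nabla$ is dominated \cite{HSU}.

\begin{theorem}\label{limits}
Fix $E$ of rank $r$ and triangulations $K_i$ with mesh tending to zero. The following are equivalent for a form $q$ on $\Hi$:

(a) $q$ is dominated;

(b) $q$ is a limit of forms $q_\nabla$ with $\nabla$ a unitary connection on $E$;

(c) $q=\lim q_{U_i}$ for some discrete connections $U_i$ on $K_i$.

\noindent The set of these forms is compact, and every sequence $q_{U_i}$ subconverges.
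\end{theorem}

For example, Dirichlet Laplacians of arbitrary open sets are limits of magnetic Laplacians on any given line bundle. The theorems also reduce extremal problems to finite dimensions. Let $F$ be a function of $(\nu_j)$ which is $1$-Lipschitz for the supremum norm. Its supremum over all connections on $E$ depends only on the rank of $E$, is attained at a dominated form, and differs by at most $Ch^{c/r}$ from its maximum over the compact space of discrete connections on $K$.

\subsection{Comparison of forms}

We call the forms $q_U$ \emph{discrete}. If $q$ is dominated or discrete, then
\begin{equation}\label{weyl}
\nu_j(q)\leq Cj^{-2/n}.
\end{equation}
Indeed, in the first case $\Tr e^{-tH}\leq r\Tr P_t$. In the second, the heat kernel of the graph form $h^{n-2}\sum|c_v-U_{vw}c_w|^2$ is bounded by that of the scalar graph form. The eigenvalues of the latter are at least $\lambda_j(\Delta)/C$, by the min-max principle applied to $W$. So $\Tr e^{-tH}\leq r\Tr P_{t/C}$.

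\begin{lemma}\label{minmax}
Let $q,q'$ be forms with compact resolvents, on possibly different spaces. Suppose that a linear map $S:D(q')\to D(q)$ satisfies
\[
q(Ss)\leq q'(s)+\ep\|s\|_{q'}^2,\qquad\|Ss\|^2\geq\|s\|^2-\ep\|s\|_{q'}^2 .
\]
Then $\nu_j(q')\leq\nu_j(q)+\ep$ for all $j$.
\end{lemma}

\begin{proof}
Assume $\nu_j(q')>\ep$. On the span of the first $j$ eigenvectors of $q'$, the map $S$ is injective and $\|Ss\|^2/\|Ss\|_q^2\geq\|s\|^2/\|s\|_{q'}^2-\ep\geq\nu_j(q')-\ep$.
\end{proof}

Given $q$ and $\Lambda\geq1$, let $\V$ be the spectral subspace of $H$ for $[0,\Lambda]$. The \emph{Gram function} $\gamma_J:M\to\End\V$ of a linear map $J:\V\to\Hi$ is defined by
\[
\la\gamma_J(z)u,u'\ra=\la Ju(z),Ju'(z)\ra .
\]
It is nonnegative, gauge invariant and of rank at most $r$. We write $\gamma$ for the Gram function of the inclusion.

\begin{lemma}\label{crit}
Let $q$ be dominated or discrete, let $q'$ be a form on $\Hi$ with compact resolvent, and put $\ep=1/\Lambda$. Suppose that $\nu_j(q')\leq\nu_j(q)+\ep$ for all $j$, and that a linear map $J:\V\to D(q')$ satisfies
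\[
q'(Ju)\leq q(u)+\ep\|u\|^2,\qquad\int_M|\sqrt{\gamma_J}-\sqrt\gamma|^2\leq\ep^2 .
\]
Then $\dist(q,q')\leq C\ep^{2/(n+2)}$.
\end{lemma}

\begin{proof}
For linear maps $X,X':\V\to\C^r$ with moduli $X_0=(X^*X)^{1/2}$ and $X_0'$, the polar decomposition gives
\[
\min_{g\in U(r)}|X-gX'|^2=|X_0|^2+|X_0'|^2-2\|X_0'X_0\|_{\rm tr}\leq|X_0-X_0'|^2 .
\]
Apply this to the evaluation maps at each point. After a measurable change of gauge, $\|Ju-u\|\leq2\ep\|u\|$.

For a unit vector $f$, let $u$ be the projection of $G_qf$ to $\V$. Inserting $Ju$ in \eqref{var} for $q'$ shows that $G=G_{q'}-G_q+C\ep$ is nonnegative. Take a subspace of dimension $m+1$ containing $f$ and the first $m$ eigenvectors of $G_q$. The trace of $G$ on it is at least $\la Gf,f\ra$, and at most
\[
\sum_{j\leq m+1}\nu_j(q')-\sum_{j\leq m}\nu_j(q)+C(m+1)\ep\leq\nu_{m+1}(q)+C(m+1)\ep .
\]
Now use \eqref{weyl} with $m$ of order $\ep^{-n/(n+2)}$.
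\end{proof}

\section{The smooth model}

From now on $t>0$ is small in terms of $M,r,C_0$, and
\[
\delta=t^{1/(100r)},\qquad\Lambda=\delta^{-1/(10n)} .
\]
By \eqref{weyl}, both $\Lambda$ and $N=\dim\V$ are at most $C\delta^{-1/20}$. Fix a smooth $\chi$ with $0\leq\chi\leq1$, $\chi=0$ on $(0,3\delta]$, $\chi=1$ on $[4\delta,\infty)$ and $|\chi^{(j)}|\leq C_j\delta^{-j}$. This section proves the following.

\begin{proposition}\label{model}
There is $\ell=\ell(n)$ with the following property. Let $q$ be dominated, or discrete with $h\leq t^\ell$. Then there are a unitary connection $D=d+A$ on $M\times\V$ and smooth functions $V\geq0$, $\Phi>0$ with values in $\End\V$, such that $A$, $V$, $\Phi$ and $\Psi=\chi(\Phi)\Phi$ have $C^2$ norms at most $t^{-\ell}$. With $Q(w)=\int|Dw|^2+\la Vw,w\ra$, one has:

(i) $\nu_j(Q)\leq\nu_j(q)+\delta$ for all $j$;

(ii) at each point, $\Phi$ has at most $r$ eigenvalues greater than $\delta$;

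(iii) $Q(\Psi u)\leq q(u)+\delta^{1/3}\|u\|^2$ for $u\in\V$, and $\int|\Psi-\sqrt\gamma|^2\leq\delta$.
\end{proposition}

\subsection{Energy densities}

A \emph{triple} $(\rho,a,T)$ consists of measures $\rho,T$ on $M$ with values in the Hermitian operators on $\V$, and a measure $a$ with values in $T^*M\otimes\End\V$. It is \emph{nonnegative} if
\[
\Gamma(s,\xi)=\la Ts,s\ra+2\re\la as,\xi\ra+\la\rho\xi,\xi\ra\geq0
\]
for all continuous $\V$-valued functions $s$ and $1$-forms $\xi$. Let $\mathcal E(s,s')$ be the polarization of $\int\Gamma(s,ds)$. For a smooth connection one should think of the densities $\la u,u'\ra$, $\la\nabla u,u'\ra$ and $\la\nabla u,\nabla u'\ra$. Below, $\|\cdot\|_1$ is the total variation norm.

\begin{lemma}\label{dens}
Put $e=0$ if $q$ is dominated and $e=Ch\Lambda N^2$ if $q$ is discrete. There are a nonnegative triple, a function $\hat\gamma$, and a linear map $S:C^\infty(M;\V)\to D(q)$ with $Su=u$ for constant $u$, such that
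\begin{gather}
|q(Ss,Ss')-\mathcal E(s,s')|+\Bigl|\la Ss,Ss'\ra-\int\la\rho s,s'\ra\Bigr|\leq e\|s\|_{C^2}\|s'\|_{C^2},\label{d1}\\
\|\rho-\gamma\|_1+\|\hat\gamma-\gamma\|_1+\|d\hat\gamma-a-a^*\|_1\leq e.\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
In both cases $Ss$ is the evaluation $x\mapsto s(x)(x)$, taken at the vertices if $q$ is discrete.

Let $q=q_U$. On a simplex $\sigma$ define $\la\rho u,u'\ra$, $\la au,u'\ra$ and $\la Tu,u'\ra$ as the averages over the vertices $v\in\sigma$ of
\[
\la W_vu,W_vu'\ra,\qquad\la dW_vu,W_vu'\ra,\qquad\la dW_vu,dW_vu'\ra .
\]
This triple is nonnegative. For a smooth function $f$, the function $W_vS(fu)$ is the linear interpolant of $fW_vu$. So their differentials differ in $L^2(\sigma)$ by at most $Ch\|f\|_{C^2}\|W_vu\|_{H^1(\sigma)}$. Also $|W_vu-U_{vw}u_w|\leq Ch|dW_vu|$ on $\sigma\ni w$. Expanding in an orthonormal basis of $\V$ gives \eqref{d1} and the bound for $\rho-\gamma$.

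Let $\hat\gamma$ be the piecewise linear interpolant of the values of $\gamma$ at the vertices. Then $\la\hat\gamma u,u'\ra$ interpolates the quadratic function $\la W_vu,W_vu'\ra$ on $\sigma$. Their differentials differ by at most $Ch|dW_vu||dW_vu'|$, and \eqref{d2} follows.

Now let $q$ be dominated. The elements of $\V$ are bounded, and $e^{-\tau H}$ has a kernel $p_\tau(x,y)B(x,y)$ with $\|B\|\leq1$. Regard $\C^r$ as the first summand of $\C^{2r}$ and put
\[
\partial u(x,y)=\bigl(Bu(y)-u(x),\,(1-B^*B)^{1/2}u(y)\bigr),\qquad d\omega_\tau=\frac{p_\tau(x,y)}{2\tau}\,dx\,dy .
\]
For $u\in\Hi$, the integral $\iint|\partial u|^2d\omega_\tau=\tau^{-1}\la u-e^{-\tau H}u,u\ra$ increases to $q(u)\leq\infty$ as $\tau\to0$. For $u\in\V$ it follows that $\iint d(x,y)^2|\partial u|^2d\omega_\tau\to0$, since $\omega_\tau$ tends to zero away from the diagonal. If $F$ is smooth and vanishes on the diagonal, then uniformly in $x$
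\begin{equation}\label{gen}
\frac1{2\tau}\int p_\tau(x,y)F(x,y)\,dy\to-\tfrac12\Delta_yF(x,x).
\end{equation}

Let $X(x,y)\in T_xM$ be smooth and equal to $\exp_x^{-1}y$ near the diagonal. By the preceding facts and Taylor's formula,
\[
\partial(Ss)(x,y)=\partial(s(x))(x,y)+\bigl(ds_x(X)\bigr)(x)+o(1)\quad\text{in }L^2(\omega_\tau).
\]
The projections to the $x$ variable of $\la\partial u,\partial u'\ra\omega_\tau$ and $\la\partial u,u'(x)\ra X^\flat\omega_\tau$ have bounded mass. Define $\la Tu,u'\ra$ and $\la au,u'\ra$ as their weak limits along a sequence $\tau\to0$, and put $\rho=\hat\gamma=\gamma$. By \eqref{gen} with $F=X\otimes X$,
\[
\iint\bigl|\partial(s(x))+(\xi_x(X))(x)\bigr|^2d\omega_\tau\to\int\Gamma(s,\xi).
\]
Hence the triple is nonnegative, $Ss\in D(q)$, and \eqref{d1} holds with $e=0$. Finally,
\[
\la u(y),u'(y)\ra-\la u(x),u'(x)\ra=\la\partial u,u'(x)\ra+\la u(x),\partial u'\ra+\la\partial u,\partial u'\ra .
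\]
Multiply by $\alpha_x(X)$, where $\alpha$ is a real $1$-form, and integrate against $\omega_\tau$. By symmetry and \eqref{gen}, the left side tends to $\int\la\gamma u,u'\ra d^*\alpha$. The last term tends to zero. Thus $d\gamma=a+a^*$.
\end{proof}

Let $\mathrm{Ric}\geq-\kappa$ with $\kappa\geq0$. We write $P_\theta$ also for the Hodge heat semigroup on $1$-forms, and use two standard facts. First, $dP_\theta=P_\theta d$, and the kernel on $1$-forms is $p_\theta(x,z)B_\theta(x,z)$ with $\|B_\theta\|\leq e^{\kappa\theta}$ \cite{HSU}. Second, for small $\theta$ one has the local Poincar\'e inequality \cite[Theorem 4.7.2]{BGL}
\begin{equation}\label{poin}
P_\theta|f|^2-|P_\theta f|^2\leq3\theta P_\theta|df|^2 .
\end{equation}

Put $\rho_\theta=P_\theta\rho$, $a_\theta=P_\theta a$ and $T_\theta=P_\theta T$, and let $\Gamma_\theta$ belong to the triple $(e^{2\kappa\theta}\rho_\theta,a_\theta,T_\theta)$. At a point $x$,
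\[
\Gamma_\theta(s,\xi)\geq\int_zp_\theta(x,z)\,\Gamma\bigl(s,B_\theta(z,x)\xi\bigr)\geq0 .
\]
By Jensen's inequality it follows that
\begin{equation}\label{jensen}
\mathcal E(P_\theta s,P_\theta s)\leq\int\Gamma_\theta(s,ds).
\end{equation}

Set $\tau=t^{n+6}$. For $\theta\geq\tau$, the heat kernels and their first few derivatives are bounded by powers of $1/t$ depending only on $n$. So for $\ell(n)$ large and $\tau\leq\theta\leq1$ we have $e\|P_ts\|_{C^2}^2\leq t^3\|s\|^2$, where $\|s\|$ is the $L^2$ norm, and
\begin{gather}
|d\rho_\theta-a_\theta-a_\theta^*|\leq t^3,\qquad|2T_\theta+\Delta\rho_\theta-H\rho_\theta-\rho_\theta H|\leq t^3,\label{eq}\\
\|\rho_\theta-\gamma\|_1\leq\delta^{-1}\sqrt\theta.\label{near}
\end{gather}
The first estimate in \eqref{eq} comes from \eqref{d2}. For the second, apply \eqref{d1} to the identity $q(u,S(fu'))=\la Hu,S(fu')\ra$ with $f=p_\theta(x,\cdot)$. This shows that $T_\theta+d^*a_\theta-\rho_\theta H$ is as small as we wish, and we add the adjoint. For \eqref{near}, nonnegativity gives $\|a\|_1\leq C(\int\Tr T)^{1/2}(\int\Tr\rho)^{1/2}\leq CN\sqrt\Lambda$. Now use \eqref{d2} and $\|P_\theta\hat\gamma-\hat\gamma\|_1\leq C\sqrt\theta\|d\hat\gamma\|_1$.

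\subsection{Estimate from below}

Define a smooth triple by
\[
\rho'=\rho_t+t,\qquad a'=\tfrac12(a_t-a_t^*+d\rho_t),\qquad T'=T_t+\sqrt t\,(T_t+1).
\]
Then $d\rho'=a'+a'^*$ and $|a'-a_t|\leq t^3$. Since $\Gamma_t\geq0$, the triangle inequality gives
\begin{equation}\label{tri}
\la\rho_t\xi,\xi\ra\leq2\Gamma_t(s,\xi)+2\la T_ts,s\ra .
\end{equation}
Consequently the form $\Gamma'$ of the new triple satisfies
\begin{equation}\label{pen}
\Gamma'(s,\xi)\geq(1-Ct)\Gamma_t(s,\xi)+\tfrac12\sqrt t\,\bigl(\la T_ts,s\ra+|s|^2\bigr).
\end{equation}
Put
\[
\Phi=\sqrt{\rho'},\qquad A=(\Phi^{-1}a'-d\Phi)\Phi^{-1},\qquad V=\Phi^{-1}(T'-a'^*\rho'^{-1}a')\Phi^{-1},
\]
where the form indices in $V$ are contracted. The identity $d\rho'=a'+a'^*$ makes $A$ skew-Hermitian, and \eqref{pen} gives $V\geq0$. Completing the square, we find
\[
Q(\Phi s)=\int\Gamma'(s,ds).
\]
Because $\rho'\geq t$, the $C^2$ bounds of Proposition \ref{model} hold after increasing $\ell$.

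To prove (i), send $w=\Phi s$ to $SP_ts$. By \eqref{d1}, \eqref{jensen} and \eqref{pen},
\[
q(SP_ts)\leq(1+Ct)Q(w).
\]
Next apply \eqref{poin} at the point $z$ to the function $\rho(z)^{1/2}s$, and integrate in $z$. With \eqref{tri} and \eqref{pen} this gives
\[
\int\la\rho_ts,s\ra-\int\la\rho P_ts,P_ts\ra\leq3t\int\la\rho_tds,ds\ra\leq C\sqrt t\,Q(w).
\]
Also $t\|s\|^2\leq2\sqrt t\,Q(w)$. Hence $\|SP_ts\|^2\geq\|w\|^2-C\sqrt t\,Q(w)$, and Lemma \ref{minmax} gives (i).

\subsection{Decay of the rank}

Part (ii) follows from the next lemma. We use the Powers--St{\o}rmer inequality \cite{PS}: $|\sqrt X-\sqrt Y|^2\leq\|X-Y\|_{\rm tr}$ for $X,Y\geq0$.

\begin{lemma}\label{rank}
At every point $x$, at most $r$ eigenvalues of $\rho_t(x)$ exceed $\delta^2/2$.
\end{lemma}

\begin{proof}
For $t\leq\theta\leq1/\Lambda$ let $X_\theta=e^{\theta H}\rho_\theta(x)e^{\theta H}$. By \eqref{eq},
\[
\|\partial_\theta X_\theta-2e^{\theta H}T_\theta(x)e^{\theta H}\|\leq Ct^3 .
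\]
If the lemma fails, then $X_t\geq\delta^2/2$ on a subspace $L$ of dimension $r+1$, and so $X_\theta\geq t$ on $L$ throughout. Let $\mathcal D(\theta)$ be the determinant of the compression of $X_\theta$ to $L$.

Fix $\theta$. Choose $Z:\C^{r+1}\to e^{\theta H}L$ with $Z^*\rho_\theta(x)Z=1$. Then $|Z|^2\leq C/t$, and
\begin{equation}\label{logdet}
\partial_\theta\log\mathcal D\geq2\Tr Z^*T_\theta(x)Z-Ct^2 .
\end{equation}
Consider the matrix function $m=Z^*\rho_\tau Z+t$ on $M$, and put $b=Z^*a_\tau Z$. Nonnegativity of $\Gamma_\tau$ gives $|m^{-1/2}b|^2\leq e^{2\kappa\tau}\Tr Z^*T_\tau Z$, and \eqref{eq} gives $|dm-b-b^*|\leq Ct^2$. In an eigenbasis of $m$ we have $(d\sqrt m)_{ij}=(dm)_{ij}/(\sqrt{m_i}+\sqrt{m_j})$. Therefore
\[
|d\sqrt m|^2\leq\bigl(2|m^{-1/2}b|+Ct^{3/2}\bigr)^2\leq5\Tr Z^*T_\tau Z+t .
\]
Let $\mathbb E$ denote the mean with respect to $p_{\theta-\tau}(x,\cdot)$. Put $\bar m=\mathbb E\sqrt m$ and $v=\mathbb E|\sqrt m-\bar m|^2$. By \eqref{poin},
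\begin{equation}\label{vup}
v\leq3\theta\,\bigl(5\Tr Z^*T_\theta(x)Z+t\bigr).
\end{equation}

Let $\beta$ be the least eigenvalue of $\bar m$. Since $\mathbb Em=1+t$, the number $v$ is the trace of the nonnegative matrix $1+t-\bar m^2$. So $v\geq1-\beta^2$. On the other hand, $\sqrt{Z^*\gamma Z}$ has rank at most $r$, and is therefore at distance at least $\beta$ from $\bar m$. By the Powers--St{\o}rmer inequality and \eqref{near},
\[
\mathbb E\bigl|\sqrt m-\sqrt{Z^*\gamma Z}\bigr|^2\leq Ct+Ct^{-1-n/2}\|\rho_\tau-\gamma\|_1\leq Ct .
\]
So $\sqrt v\geq\beta-C\sqrt t$. The two lower bounds give $v\geq\frac12-C\sqrt t$.

Now \eqref{logdet} and \eqref{vup} yield $\partial_\theta\log\mathcal D\geq1/(16\theta)$. Since $\|X_{1/\Lambda}\|\leq C\Lambda^{n/2}$, integration gives
\[
(\delta^2/2)^{r+1}\leq\mathcal D(t)\leq(t\Lambda)^{1/16}(C\Lambda^{n/2})^{r+1}.
\]
Thus $\delta^2\leq C\Lambda^nt^{1/(32r)}\leq C\delta^3$, which is false for small $t$.
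\end{proof}

\subsection{Estimate from above}

We now prove (iii), by showing that the small eigenvalues of $\Phi$ carry little energy. Let
\[
k(\sigma)=(1-\chi(\sigma))\sigma,\qquad g(\sigma)=\frac{\delta\sigma}{\delta+\sigma}.
\]
Then $0\leq k\leq Cg\leq C\sigma$ and $|k'|\leq Cg'\leq C$.

For a smooth function $f$ write $Df(\Phi)=df(\Phi)+Af(\Phi)$. Work in an eigenbasis of $\Phi$, with eigenvalues $\sigma_i$. By the formula for the derivative of a matrix function \cite[Chapter V]{Bh}, the Hermitian and skew-Hermitian parts of $Df(\Phi)$ are obtained from those of $D\Phi$ by multiplying the $(i,j)$ entries by
\[
\frac{f(\sigma_i)-f(\sigma_j)}{\sigma_i-\sigma_j}\qquad\text{and}\qquad\frac{f(\sigma_i)+f(\sigma_j)}{\sigma_i+\sigma_j},
\]
respectively. The first factor is $f'(\sigma_i)$ if $\sigma_i=\sigma_j$. The square of each factor for $k$ is at most $C$ times the same factor for $g$. Hence $|Dk(\Phi)|^2\leq C\re\la D\Phi,Dg(\Phi)\ra$. Also $\Tr Vk(\Phi)^2\leq C\Tr V\Phi g(\Phi)$.

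Put $\psi=\delta(\delta+\Phi)^{-1}$, so that $g(\Phi)=\Phi\psi$ and $0\leq\psi\leq1$. For an orthonormal basis $u_i$ of $\V$ we obtain
\[
\sum_iQ(k(\Phi)u_i)\leq C\sum_i\re Q(\Phi u_i,\Phi\psi u_i)=C\int\Tr\psi\,\bigl(T'+\tfrac12\Delta\rho'\bigr),
\]
where we used $a'+a'^*=d\rho'$ and integrated by parts. By \eqref{eq}, the last integral is at most $\int\Tr(H\psi\rho')+CN\Lambda\sqrt t$. Since $0\leq\psi\rho'\leq\delta\Phi$ and $\int\Tr\Phi\leq CN$, it follows that
\[
\sum_iQ(k(\Phi)u_i)\leq C\delta N\Lambda\leq C\delta^{9/10}.
\]
For a unit vector $u$ we have $Q(\Phi u)=\int\la T'u,u\ra\leq q(u)+C\Lambda\sqrt t$, and $\Psi=\Phi-k(\Phi)$. Thus
\[
Q(\Psi u)\leq q(u)+C\delta^{9/20}\sqrt\Lambda\leq q(u)+\delta^{1/3}.
\]
Finally, by the Powers--St{\o}rmer inequality and \eqref{near},
\[
\int|\Psi-\sqrt\gamma|^2\leq\int\|\Psi^2-\gamma\|_{\rm tr}\leq CN(\delta^2+\delta^{-1}\sqrt t)\leq\delta .
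\]
This completes the proof of Proposition \ref{model}.

\section{Proof of Theorems \ref{main} and \ref{limits}}\label{proofs}

\subsection{Approximation by discrete connections}

\begin{proposition}\label{todisc}
There is $\ell'=\ell'(n)\geq\ell$ such that, if $q$ is dominated and $K$ has mesh $h\leq t^{\ell'}$, then $\dist(q,q_{U'})\leq C\Lambda^{-2/(n+2)}$ for some discrete connection $U'$ on $K$.
\end{proposition}

We use the model of Proposition \ref{model}. In the proof, $\lesssim$ and $O(\cdot)$ allow a factor $t^{-p}$ with $p$ depending only on $n$ and $\ell$. Put $\zeta=h^{1/(16n)}$, and take $\ell'$ so large that the finitely many terms $O(\zeta^{1/4})$ that occur are much smaller than $\delta$.

Let $\hat U_{vw}$ be the parallel transport of $D$ from $w$ to $v$ along an edge, and $\hat W_v$ its twisted Whitney map. For $\V$-valued cochains put
\[
\hat Q(c)=\frac1{n+1}\sum_v\int_{\St v}|d\hat W_vc|^2+\sum_vm_v\la V(v)c_v,c_v\ra .
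\]
From $\hat U_{vw}=1+\int_v^wA+O(h^2)$ we get $d\hat W_vc=DWc+O(h)(|Wc|+|dWc|)$ on $\St v$. Hence
\begin{equation}\label{cons}
\begin{gathered}
|\hat Q(c)-Q(Wc)|+\bigl|\|c\|^2-\|Wc\|^2\bigr|\lesssim h\|c\|_{\hat Q}^2,\\
\hat Q(R\Psi u)\leq Q(\Psi u)+O(h)\|u\|^2 .
\end{gathered}
\end{equation}
A Lipschitz function of Hermitian matrices has the same Lipschitz constant in the Hilbert--Schmidt norm \cite[Chapter VII]{Bh}. Therefore
\begin{equation}\label{lip}
f(\Phi(v))\hat U_{vw}-\hat U_{vw}f(\Phi(w))=O(h\operatorname{Lip}f).
\end{equation}

For $b\in[\delta,2\delta]$ let $\Sigma(s)$ be the set of vertices at which $\Phi$ has an eigenvalue within $s$ of $b$. By averaging, choose $b$ so that $|\Sigma(s)|\lesssim s$ for $s=3\zeta$ and $s=3h^{1/4}$. Let $\Pi_v$ be the spectral projection of $\Phi(v)$ for $(b,\infty)$. Its rank $r_v$ is at most $r$. Choose partial isometries $\iota_v:\C^r\to\V$ from $\C^{r_v}\times0$ onto the range of $\Pi_v$, and put
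\[
T_{vw}=\iota_v^*\hat U_{vw}\iota_w,\qquad B_{vw}=(1-\Pi_v)\hat U_{vw}\iota_w .
\]
Define a discrete connection by the polar decompositions $T_{vw}=U_{vw}(T_{vw}^*T_{vw})^{1/2}$. If $r_v=r_w$ and $T_{vw}$ has rank $r_v$, we take $U_{vw}$ to be the identity on $0\times\C^{r-r_v}$. On $\C^{r_w}\times0$ we have $1-T_{vw}^*T_{vw}=B_{vw}^*B_{vw}$, so for $x$ in this subspace
\begin{equation}\label{polar}
|(U_{vw}-T_{vw})x|\leq|B_{vw}^*B_{vw}x| .
\end{equation}

Suppose that $v\notin\Sigma(2s)$, where $s=\zeta$ or $s=h^{1/4}$. By \eqref{lip} and \eqref{polar}, every neighbor $w$ satisfies
\begin{equation}\label{good}
w\notin\Sigma(s),\quad r_w=r_v,\quad B_{vw}=O(h/s),\quad\iota_v(U_{vw}-T_{vw})=O(h^2/s^2).
\end{equation}
The holonomy of $\hat U$ around a triangle is $1+O(h^2)$. Inserting a projection $\Pi$ at an intermediate vertex changes its compression by a term quadratic in the $B$'s and $h^2$. Consequently
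\begin{equation}\label{hol}
U_{vw}U_{wx}U_{xv}=1+O(h^{3/2})\quad\text{for every triangle with }v\notin\Sigma(3h^{1/4}).
\end{equation}

Let $f$ be $0$ below $b$, $1$ above $b+\zeta$, and linear in between. Put
\[
f_v=f(\Phi(v))\iota_v,\qquad\pi_v=\iota_v^*\,1_{[3\delta,\infty)}(\Phi(v))\,\iota_v .
\]
We claim that for all adjacent $v,w$ and all $x\in\C^r$,
\begin{equation}\label{inter}
|(\hat U_{vw}f_w-f_vU_{vw})x|\lesssim h|x|+h\zeta^{-1}|(1-\pi_w)x| .
\end{equation}
Indeed, \eqref{lip} gives $\hat U_{vw}f_w-f_vT_{vw}=O(h/\zeta)$. By \eqref{polar} applied to the adjoint,
\[
\|f_v(U_{vw}-T_{vw})\|\leq\|(1-\Pi_w)\hat U_{wv}f(\Phi(v))\|\lesssim h/\zeta .
\]
If $x=\pi_wx$, use \eqref{lip} for a function vanishing below $5\delta/2$ and equal to $1$ above $3\delta$. It shows that $B_{vw}x$ and $(1-f(\Phi(v)))\hat U_{vw}\iota_wx$ are $O(h|x|)$. Since $f_wx=\iota_wx$, the claim follows.

For a $\C^r$-valued cochain $c$ put $\hat c_v=f_vc_v$. Call $v$ \emph{good} if $v\notin\Sigma(2\zeta)$. At a good vertex put $\Theta_v=\sum_wd\mu_w\,B_{vw}U_{wv}$, which is $O(1/\zeta)$. By \eqref{good}, on a simplex $\sigma\ni v$,
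\begin{equation}\label{split}
d\hat W_v\hat c=\iota_v\,dW_vc+\Theta_vc_v+O(h\zeta^{-2})\bigl(|c_v|+|dW_vc|\bigr),
\end{equation}
and the first two terms are orthogonal. At the other vertices \eqref{inter} gives
\begin{equation}\label{bad}
|d\hat W_v\hat c-f_v\,dW_vc|\lesssim\sum_{w\in\sigma}\bigl(|c_w|+\zeta^{-1}|(1-\pi_w)c_w|\bigr),
\end{equation}
and all these $w$ lie in $\Sigma(3\zeta)$. Define
\begin{align*}
q_0(c)&=q_U(c)+\sum_vm_v\la V(v)\hat c_v,\hat c_v\ra+\frac1{n+1}\sum_{v\text{ good}}\int_{\St v}|\Theta_vc_v|^2,\\
z(c)&=\zeta^{-2}\sum_vm_v|(1-\pi_v)c_v|^2+\sum_{v\in\Sigma(3\zeta)}m_v|c_v|^2,
\end{align*}
and $q_1=q_0+\zeta^{-1/2}z$. Then
\begin{equation}\label{pot}
q_1(c)=q_U(c)+\sum_vm_v\la Y_vc_v,c_v\ra,\qquad0\leq Y_v\leq\zeta^{-3}.
\end{equation}

We check the hypotheses of Lemma \ref{crit} for $q_1$. By \eqref{split} and \eqref{bad},
\[
\hat Q(\hat c)^{1/2}\leq q_0(c)^{1/2}+O\bigl(z(c)^{1/2}+h\zeta^{-2}\|c\|_{q_0}\bigr),\qquad\|\hat c\|^2\geq\|c\|^2-\zeta^2z(c).
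\]
Since $z\leq\zeta^{1/2}q_1$, these estimates and \eqref{cons} allow us to apply Lemma \ref{minmax} to $c\mapsto W\hat c$, with $\ep=O(\zeta^{1/4})$. So $\nu_j(q_1)\leq\nu_j(q)+2\delta$.

For a unit vector $u\in\V$ let $c=Ju$ be given by $c_v=\iota_v^*\Psi(v)u$. Then $\pi_vc_v=c_v$, $\hat c=R\Psi u$ and $z(c)\lesssim\zeta$. By \eqref{polar}, $U_{vw}c_w=T_{vw}c_w+O(h)=c_v+O(h)$, so $|dW_vc|\lesssim1$ for every $v$. Thus the vertices that are not good contribute $O(\zeta)$ to $q_U(c)$. At a good vertex $|dW_vc|=|\iota_vdW_vc|$, and we may use \eqref{split}. With \eqref{cons} we conclude that
\[
q_1(Ju)\leq\hat Q(R\Psi u)+O(\zeta^{1/2})\leq q(u)+2\delta^{1/3}.
\]
Finally, $\sqrt{\gamma_J}=\Psi(v)=\Psi+O(h)$ on $M_v$. Lemma \ref{crit} now gives
\begin{equation}\label{q1}
\dist(q,q_1)\leq C\Lambda^{-2/(n+2)} .
\end{equation}

It remains to absorb the potential into the connection.

\begin{lemma}\label{absorb}
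Let $h$ be small, let $U$ be a discrete connection, and let $0\leq Y_v\leq y$ with $1\leq y\leq h^{-1/2}$. Suppose that the holonomy of every triangle with no vertex in a set $\Sigma$ is within $h^{5/4}$ of the identity. Then there is a discrete connection $U'$ with
\[
\Bigl|q_{U'}(c)-q_U(c)-\sum_vm_v\la Y_vc_v,c_v\ra\Bigr|\leq Cy\bigl(h^{1/4}+|\Sigma|^{1/n}\bigr)\|c\|_{q_U}^2 .
\]
\end{lemma}

\begin{proof}
Let $N_k(p)$ be the ball of radius $k$ about a vertex $p$ in the $1$-skeleton. Since $\#N_k(p)\leq C(k+1)^n$, there is a constant $k_0$ such that $\#N_{k+1}(p)<\frac32\#N_k(p)$ for some $k\leq k_0$. At least $\frac32\#N_k(p)$ edges meet $N_k(p)$, because every vertex has at least three neighbors. So there is a nonzero real $1$-cochain $\beta$ supported on these edges such that, with $\beta^v=\sum_w\beta_{vw}d\mu_w$,
\begin{equation}\label{div}
\sum_v\int_{\St v}\la d\mu_x,\beta^v\ra=0\quad\text{for every vertex }x .
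\end{equation}
Indeed, only the vertices $x\in N_{k+1}(p)$ impose conditions. Normalize so that $\sum_v\int_{\St v}|\beta^v|^2=n+1$. Then $|\beta_{vw}|\leq Ch^{1-n/2}$.

Choose a maximal set of centers $p$ at mutual graph distances greater than $2k_0+4$, and assign each vertex to a nearest center. The patches $N_{2k_0+4}(p)$ have bounded overlap. Every edge loop of bounded length in a patch can be contracted across a bounded number of nearby triangles. To see this, note that it lies in a contractible ball of radius $Ch$, and that the simplices meeting this ball form one of finitely many complexes.

Call $p$ regular if no vertex of $\Sigma$ lies within a suitable bounded graph distance of $p$. In the gauge given by a spanning tree of a regular patch we then have $\|U_{vw}-1\|\leq Ch^{5/4}$. In this gauge put $X=(\sum m_vY_v)^{1/2}$, summing over the vertices assigned to $p$, and set
\[
U'_{vw}=e^{i\beta_{vw}X/2}\,U_{vw}\,e^{i\beta_{vw}X/2}.
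\]
Different centers affect different simplices. All remaining edges are left unchanged.

Let $e_p$ be the maximum of $|c_w|+h^{-1}|c_w-U_{wx}c_x|$ over the edges of the patch. Then $\sum_ph^ne_p^2\leq C\|c\|_{q_U}^2$, and $|c_w-c_p|\leq Che_p$ on a regular patch. As $|\beta_{vw}X|\leq Ch\sqrt y$, on the affected simplices the twisted Whitney maps satisfy
\[
|dW'_vc-dW_vc-i\beta^vXc_p|\leq Chy\,e_p,\qquad|dW_vc-dWc|\leq Ch^{1/4}e_p .
\]
Expand the square. By \eqref{div}, the cross terms between $dWc$ and $i\beta^vXc_p$ sum to zero. So the energy changes by $|Xc_p|^2$, with error at most $Cyh^{1/4}h^ne_p^2$. With the same error, $|Xc_p|^2$ is the potential energy of the vertices assigned to $p$.

The vertices assigned to the remaining centers have volume at most $C|\Sigma|$. The function $W|c|$ has $H^1$ norm at most $C\|c\|_{q_U}$. By the embedding $H^1\subset L^{2n/(n-1)}$ and H\"older's inequality, the potential energy of these vertices is at most $Cy|\Sigma|^{1/n}\|c\|_{q_U}^2$.
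\end{proof}

By \eqref{hol} and \eqref{pot} the lemma applies with $y=\zeta^{-3}$ and $\Sigma=\Sigma(3h^{1/4})$. It gives $|q_{U'}(c)-q_1(c)|\lesssim\zeta\|c\|_{q_1}^2$. Hence $\dist(q_{U'},q_1)\leq\delta$ by \eqref{var}, and Proposition \ref{todisc} follows from \eqref{q1}.

\subsection{Approximation by smooth connections}

Fix $E$, and let $\mathcal C$ be the closure of the set of forms $q_\nabla$ on $E$. No control of derivatives is needed in this subsection.

\begin{lemma}\label{osc}
Let $\alpha$ be a bounded measurable skew-Hermitian $\End E$-valued $1$-form, and let $Y\geq0$ be a bounded measurable section of $\End E$. Then the form $\int|\nabla u+\alpha u|^2+\la Yu,u\ra$ on $H^1(E)$ belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Approximate the coefficients boundedly and almost everywhere. By the Sobolev embedding and \eqref{var} the resolvents converge in norm. So we may assume that $\alpha=0$ and that $Y$ is smooth and positive.

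Write $Y=\sum\varphi_i^2Y$, with each $\varphi_i$ supported in a chart. By induction it suffices to trade one summand $\varphi^2Y$ for a change of connection. In the chart choose a coordinate $x$ and a unit $1$-form $\eta$ orthogonal to $dx$; this is possible because $n\geq2$. Replace $\nabla$ by
\[
\nabla+i\sqrt2\cos(kx)\,\varphi Y^{1/2}\eta
\]
and omit the summand. Since $\eta\perp dx$, the new operator differs from the old one by $\cos(kx)L_1+\cos(2kx)L_0$, where $L_j$ is a fixed operator of order $j$. This difference has norm at most a constant times $1/k$ as a map from $H^2$ to $H^{-1}$. The old resolvent maps $L^2$ to $H^2$, and the new ones are uniformly bounded from $H^{-1}$ to $L^2$. So the resolvents converge in norm as $k\to\infty$.
\end{proof}

\begin{proposition}\label{tosmooth}
If $q$ is dominated, or discrete with $h\leq t^\ell$, then $\dist(q,\mathcal C)\leq C\Lambda^{-2/(n+2)}$.
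\end{proposition}

\begin{proof}
Take the model of Proposition \ref{model}. Choose an auxiliary triangulation so fine that, for each closed $n$-simplex $\sigma$, some $b_\sigma\in[\delta,2\delta]$ is an eigenvalue of $\Phi$ at no point of $\sigma$. The spectral subspaces for $(b_\sigma,\infty)$ form a smooth bundle $F_\sigma$ over $\sigma$, of rank at most $r$.

Let $Q_F$ be the restriction of $Q$ to the $H^1$ sections with values in $F_\sigma$ on each $\sigma$. Embedding the $F_\sigma$ isometrically in $\C^r$ makes it a form on $\Hi$. We have $\nu_j(Q_F)\leq\nu_j(Q)$ and $\Psi u\in D(Q_F)$. So Lemma \ref{crit} gives $\dist(q,Q_F)\leq C\Lambda^{-2/(n+2)}$, and it remains to show that $Q_F\in\mathcal C$.

We use twice that a monotone sequence of compact self-adjoint operators which converges weakly to a compact operator converges in norm. This is Dini's theorem on the unit ball.

Let $\Sigma$ be the $(n-2)$-skeleton of the auxiliary triangulation. Let $Q_F^\ep$ be the restriction of $Q_F$ to sections vanishing on the $\ep$-neighborhood of $\Sigma$. By radial truncation, bounded sections are dense in $D(Q_F)$. Since $\Sigma$ has capacity zero, so is the union of the $D(Q_F^\ep)$. By \eqref{var}, $Q_F^\ep\to Q_F$.

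Choose smooth isometric embeddings $j_\sigma:F_\sigma\to E|_\sigma$. On a common face of $\sigma$ and $\sigma'$ one of the two bundles contains the other, say $F_\sigma\subset F_{\sigma'}$. The face is contractible and complex Stiefel manifolds are connected, so $j_\sigma$ and $j_{\sigma'}|_{F_\sigma}$ are homotopic there. Modify $j_\sigma$ near the open face so that they agree on it, using neighborhoods with disjoint closures in $M\setminus\Sigma$ for different faces. The resulting $j_\sigma$ are smooth on $\sigma\setminus\Sigma$.

Outside the $\ep$-neighborhood of $\Sigma$, equip $E|_\sigma$ with the following data. On $j_\sigma F_\sigma$, take the projection of $D$ to $F_\sigma$. As potential take the compression of $V$, plus the zero order form $|D^\perp w|^2$, where $D^\perp w$ is the component of $Dw$ normal to $F_\sigma$. On the orthogonal complement, take the projection of a fixed smooth connection and the constant potential $k$. Inside the neighborhood, take the fixed connection and the potential $k$.

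These forms lie in $\mathcal C$ by Lemma \ref{osc}, and they increase with $k$. By the monotone convergence theorem for forms \cite{S}, their resolvents converge strongly to that of their supremum, and hence in norm. The domain of the supremum consists of the $H^1$ sections of $E$ that vanish on the neighborhood and have the form $j_\sigma w_\sigma$ on each $\sigma$. By our choice of the $j_\sigma$, the traces of $j_\sigma w_\sigma$ agree across a face exactly when those of $w_\sigma$ do. So the supremum is $Q_F^\ep$ up to gauge.
\end{proof}

\subsection{Conclusion}

Take $t=h^{1/\ell'}$. Then
\[
\Lambda^{-2/(n+2)}=h^{c/r},\qquad c=\frac1{500\,n(n+2)\,\ell'} .
\]
For small $h$, the two parts of Theorem \ref{main} follow from Propositions \ref{todisc} and \ref{tosmooth}. For the remaining $h$ we increase $C$, since $\dist\leq1$.

We turn to Theorem \ref{limits}. The operator $e^{-tH}$ is a continuous function of $G_q$, so a limit of dominated forms is dominated. Thus (b) implies (a). Letting $t\to0$ in Proposition \ref{tosmooth} shows that (a) implies (b). Proposition \ref{todisc} shows that (a) implies (c), and Theorem \ref{main}(ii) that (c) implies (b).

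The dominated forms are totally bounded by Proposition \ref{todisc}, because the discrete connections on $K$ form a compact space. They are also complete. Indeed, along a subsequence of a Cauchy sequence the gauges can be chosen successively so that the resolvents converge in norm, and every operator between $0$ and $1$ is the resolvent of a form. This proves compactness, and the last assertion follows from Theorem \ref{main}(ii). \qed

\medskip

Finally, suppose that $U$ is allowed to have rank $2r$, and regard $q_\nabla$ as a form on $L^2(M;\C^{2r})$. Take $\delta=t^{1/100}$. In Lemma \ref{rank} let $L$ have dimension $2r$, and let $\beta^2$ be the sum of the squares of the $r$ smallest eigenvalues of $\bar m$. The same proof gives $v\geq r/2-C\sqrt t$ and $\partial_\theta\log\mathcal D\geq r/(16\theta)$, and hence the contradiction $\delta^2\leq C\Lambda^nt^{1/32}$. So $\Phi$ has fewer than $2r$ eigenvalues above $\delta$. The rest of the argument is unchanged, and Theorem \ref{main}(i) then holds with $h^c$ in place of $h^{c/r}$.

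\end{document}
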